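\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}
\title[Time-flat surfaces in black hole spacetimes]{Non-rigidity and rigidity of time-flat surfaces in black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spacelike surface is time-flat if its connection one-form in mean curvature gauge is divergence-free. We show that in the Schwarzschild spacetime of any positive mass this condition does not force a surface into a static slice. There are embedded, acausal, untrapped counterexamples of spherical topology. Some enclose the horizon, and others are convex and almost round. Rigidity is restored when the divergence is weighted by the square of the static potential, and it then holds in every static spacetime satisfying the null convergence condition. In the Kerr spacetime we prove rigidity of axially symmetric time-flat spheres around the horizon.
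\end{abstract}
\maketitle

\section{Introduction}
When the mean curvature vector $H$ of a spacelike 2-surface $\Sigma$ is spacelike, its direction trivializes the normal bundle, and the normal connection becomes a one-form $\alpha_H$. The equation
\begin{equation}\label{timeflat}
\dv_\sigma\alpha_H=0,
\end{equation}
with $\sigma$ the induced metric, occurs in two theories of quasi-local mass. For Wang and Yau \cite{WY}, it says that an isometric embedding into $\R^3$ is a critical point of the quasi-local energy. Bray and Jauregui \cite{BJ}, who call such surfaces \emph{time-flat}, showed that it makes the Hawking mass monotone under uniformly area expanding flows; see also \cite{BJM}. They proposed \eqref{timeflat} as a way of saying that a surface does not oscillate in time.

The test of this proposal is a spacetime with a preferred notion of simultaneity. Surfaces in a static slice are time-flat, and Bray asked whether the converse holds in the Minkowski spacetime. Chen, Wang and Wang \cite{CWW} proved infinitesimal rigidity of mean convex hypersurfaces of $\R^n\subset\R^{n,1}$, and global rigidity of spheres that are axially symmetric or satisfy $\alpha_H=0$. In the Schwarzschild spacetime they proved rigidity under two further assumptions, $\alpha_H=0$ and a star-shapedness condition. Whether \eqref{timeflat} itself characterizes static surfaces in the presence of mass was left undecided.

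We show that it does not, even among \emph{untrapped boundaries}: surfaces that bound an acausal spacelike region and have inward spacelike mean curvature vector (Definition \ref{def_boundary}). Already the local theorem of \cite{CWW} fails.

\vskip 10pt
\noindent{\bf Theorem \ref{thm_convex}.} {\it In the Schwarzschild spacetime of any mass $m>0$, a static slice contains strictly convex, almost round spheres that are not infinitesimally rigid as time-flat surfaces. Moreover, there are time-flat untrapped boundaries that are graphs over strictly convex spheres and lie in no static slice.}
\vskip 10pt

These spheres do not surround the black hole. Our main result is that surrounding it does not help.

\vskip 10pt
\noindent{\bf Theorem \ref{thm_horizon}.} {\it In the Schwarzschild spacetime of any mass $m>0$, there is a smooth time-flat sphere that is an untrapped boundary, encloses the horizon, and lies in no static slice.}
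\vskip 10pt

We next identify the condition that does characterize static surfaces. For a metric $-V^2dt^2+g$ it is $\dv_\sigma(V^2\alpha_H)=0$, the expression that appears in the first variation of the quasi-local energy with static reference \cite{CWWY}.

\vskip 10pt
\noindent{\bf Theorem \ref{thm_static}.} {\it Let $\Sigma$ be an untrapped boundary in a static spacetime of dimension $n+1\ge4$ that satisfies the null convergence condition. If $\dv_\sigma(V^2\alpha_H)=0$, then $\Sigma$ lies in a totally geodesic spacelike hypersurface. In the Schwarzschild spacetime with $m>0$, it lies in a static slice.}
\vskip 10pt

No star-shapedness, symmetry or condition on the topology is needed. For $V\equiv1$ the two conditions coincide, so time-flat untrapped boundaries in $\R^{n,1}$ lie in hyperplanes. The examples above are therefore an effect of the mass, and they occur however small it is. Under axial symmetry the unweighted condition suffices, even for a rotating black hole.

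\vskip 10pt
\noindent{\bf Theorem \ref{thm_kerr}.} {\it In a Kerr spacetime with $|a|<m$, an axially symmetric time-flat sphere that is an untrapped boundary and encloses the horizon lies in a Boyer--Lindquist slice.}
\vskip 10pt

Theorem \ref{thm_convex} rests on a Lyapunov--Schmidt reduction to a single scalar obstruction, attached to the boost toward the black hole. The curvature tensor is invariant under this boost, so the leading term of the obstruction vanishes. The next term changes sign with the shape of the sphere. Theorem \ref{thm_horizon} follows by joining such a sphere to a round one through a thin mean convex neck, in the manner of \cite{LM}, with an estimate that is uniform in the neck. Theorems \ref{thm_static} and \ref{thm_kerr} come from a boundary version of the staticity identity of Sudarsky and Wald \cite{SW} on a maximal hypersurface spanning $\Sigma$. Such spanning hypersurfaces were used for the Liu--Yau mass in \cite{MST}, and the linearization of our identity is the Reilly-type formula of \cite{MTX,KM,LX,CWWY}.

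Two questions remain open here: whether a \emph{star-shaped} time-flat sphere around the horizon must be static, and whether the Hawking mass of an outer-minimizing time-flat sphere bounds the total mass from below.

Notation is fixed in \S2. We prove Theorem \ref{thm_convex} in \S3, Theorem \ref{thm_horizon} in \S4, Theorem \ref{thm_static} in \S5, and Theorem \ref{thm_kerr} in \S6.

\section{Geometry of spacelike boundaries in spacetime}
Let $(M,\bar g)$ be a time-oriented spacetime of dimension $n+1$, with connection $D$. Let $\Sigma$ be a closed connected spacelike submanifold of codimension two with spacelike mean curvature vector $H$.

\begin{definition}
Put $e_n=-H/|H|$, and let $e_{n+1}$ be the future unit normal orthogonal to $e_n$. Then $\alpha_H=\langle D_{(\cdot)}e_n,e_{n+1}\rangle$, and $\Sigma$ is time-flat if \eqref{timeflat} holds.
\end{definition}

\begin{definition}\label{def_boundary}
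$\Sigma$ is an untrapped boundary if there is a compact connected acausal spacelike hypersurface $\Omega$, with relatively compact domain of dependence, such that $H$ points to the side of $\Omega$ and $\pl\Omega=\Sigma\cup\Sigma_0$. Here $\Sigma_0$ is either empty or the bifurcation surface of the Killing horizon. In the second case we say that $\Sigma$ encloses the horizon. In a black hole spacetime, $\Omega\setminus\Sigma_0$ is required to lie in the exterior region.
\end{definition}

Let $T$ be the future unit normal of $\Omega$ and $k(X,Y)=\langle D_XT,Y\rangle$. Let $\nu$ be the outward normal of $\Sigma$ in $\Omega$, and $h$ the corresponding mean curvature. Since $H=-h\nu+(\tr_\Sigma k)T$, there is a function $\theta$ with
\[
h=|H|\cosh\theta,\qquad \tr_\Sigma k=|H|\sinh\theta .
\]
Then $e_n=\cosh\theta\,\nu-\sinh\theta\,T$ and $e_{n+1}=\cosh\theta\,T-\sinh\theta\,\nu$. Hence
\begin{equation}\label{gauge}
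\alpha_H=d\theta-k(\nu,\cdot).
\end{equation}
The Codazzi equation gives
\begin{equation}\label{codazzi}
\dv k-d\tr k=\overline{\Ric}(T,\cdot).
\end{equation}

\section{Failure of local rigidity for convex spheres in the Schwarzschild spacetime}
In this section and the next, $n=3$. We use isotropic coordinates $(x,y,z)$, with the black hole placed at $p=(0,0,-R)$:
\[
\bar g=-V^2dt^2+g,\qquad g=\Big(1+\frac{mU}2\Big)^4g_E,\qquad V=\frac{2-mU}{2+mU},\qquad U=\frac1{|\cdot-p|}.
\]
Here $g_E$ is the Euclidean metric. We write $\pl$ for its connection and put $\rho^2=x^2+y^2$. The spacetimes with $m>0$ are all homothetic, so it is enough to treat one small value of $m$. An object is called \emph{even} if it is invariant under $(x,y,z)\mapsto(-x,-y,z)$.

Let $\Sigma\subset\{t=0\}$ be mean convex and bound a region $\Omega$, possibly together with the horizon. For a function $f$ on $\Omega$, the hypersurface $t=sf$ has second fundamental form $s\kappa+O(s^2)$, where
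\[
\kappa=\kappa(f)=V\na^2f+dV\otimes df+df\otimes dV=V^{-1}\operatorname{sym}\na(V^2\na f).
\]
We have $\tr\kappa=\Delta(Vf)$, and $\dv\kappa=d\tr\kappa$ by \eqref{codazzi}. Let $\tau=f|_\Sigma$. By \eqref{gauge}, the graph $t=s\tau$ over $\Sigma$ has $\alpha_H=-sZ+O(s^2)$, where
\begin{equation}\label{Z}
Z=\kappa(\nu,\cdot)-d\theta,\qquad \theta=\frac{\tr_\Sigma\kappa}{h}.
\end{equation}
So $Z=Z(\tau)$ does not depend on the extension $f$. The linearized time-flat operator
\[
L\tau=-\dv_\sigma Z(\tau)=\Delta_\sigma(Vh^{-1}\Delta_\sigma\tau)+\text{lower order terms}
\]
is elliptic of index zero and annihilates constants.

From now on we choose the extension for which $Vf$ is harmonic and vanishes on the horizon. Then $f$ is smooth on $\Omega$, and $\kappa$ is trace-free and divergence-free.

\begin{lem}
Let $\kappa$ be a trace-free, divergence-free symmetric tensor on $\Omega$, and define $Z,\theta$ by \eqref{Z}. For each vector field $X$ on $\Omega$ that vanishes on the horizon,
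\begin{equation}\label{pairing}
\int_\Sigma Z(X^\top)=\int_\Omega\langle\kappa,\na X\rangle+\int_\Sigma\theta\,\tr_\Sigma\na X .
\end{equation}
In particular, for $\kappa=\kappa(f)$,
\begin{equation}\label{Q}
\int_\Sigma V^2Z(\na\tau)=Q(\tau):=\int_\Omega V|\kappa|^2+\int_\Sigma Vh\theta^2 .
\end{equation}
\end{lem}
\begin{proof}
The divergence theorem gives
\[
\int_\Omega\langle\kappa,\na X\rangle=\int_\Sigma\big(\kappa(\nu,X^\top)-h\theta\langle X,\nu\rangle\big).
\]
Now use $\tr_\Sigma\na X=\dv_\sigma X^\top+h\langle X,\nu\rangle$ and integrate by parts on $\Sigma$. For \eqref{Q}, take $X=V^2\na f$.
\end{proof}

All the surfaces below are even, and they contain a fixed neighborhood of the north pole of the unit sphere about the origin. Fix an even 2-form $\varpi$ supported in that neighborhood, with $\int\varpi=0$ and $\int z\varpi=1$. We consider the problem
\begin{equation}\label{bordered}
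L\tau\,dA=\lambda\varpi,\qquad\int\tau\varpi=1,
\end{equation}
for a number $\lambda$ and an even function $\tau$, taken modulo constants. We call $\Sigma$ \emph{regular} if the corresponding homogeneous problem has only the trivial solution. By the Fredholm alternative, \eqref{bordered} then has a unique solution, and we write $\lambda=\lambda(\Sigma)$.

\begin{lem}\label{lem_bif}
Let $\Sigma_b$, $-1\le b\le1$, be a smooth family of regular mean convex surfaces with $\lambda(\Sigma_{-1})<0<\lambda(\Sigma_1)$. For every small $s\ne0$, there are $b$ and a smooth function $\tau$ on $\Sigma_b$, with $\int\tau\varpi=s$, whose graph is a time-flat untrapped boundary. This graph lies in no static slice.
\end{lem}
\begin{proof}
Consider the equations
\[
(\dv\alpha_H)\,dA=\Lambda\varpi,\qquad\int\tau\varpi=s
\]
for the graph of an even function $\tau\in C^{4,1/2}/\R$ and a number $\Lambda$. Both sides of the first equation are even 2-forms with integral zero. The linearization at $(\tau,\Lambda)=(0,0)$ is the operator in \eqref{bordered}, which is invertible. The implicit function theorem gives solutions depending continuously on $(s,b)$, with $\Lambda=s\lambda(\Sigma_b)+o(s)$. For fixed small $s\neq0$, $\Lambda$ changes sign as $b$ varies, so it vanishes for some $b$.

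The corresponding $\tau$ is smooth by elliptic regularity. It is not constant, because $\int\varpi=0$. Finally, extend $\tau$ to a $C^1$-small function $f$ that vanishes near the horizon. The hypersurface $t=f$ has the properties in Definition \ref{def_boundary}.
\end{proof}

\begin{lem}\label{lem_lobe}
There are a number $R\ge10$ and a smooth family $S_b$, $-1\le b\le 1$, of even spheres with the following properties. They are as close to the unit sphere as we wish, and agree with it near both poles. For all small $m>0$, every $S_b$ is regular, and $\lambda(S_{-1})<0<\lambda(S_1)$.
\end{lem}
\begin{proof}
Let $S$ be an even sphere close to the unit sphere and equal to it near the poles. Let $B$ be the body it bounds.

\smallskip
\emph{Step 1: expansion in $m$.}
For $m=0$, \eqref{pairing} shows that $L$ is self-adjoint, and \eqref{Q} shows that its kernel on even functions is spanned by $1$ and $z$. Thus $S$ is regular for $m=0$, with $\tau=z$ and $\lambda=0$. It remains regular for small $m$, uniformly in compact families, and the solution is smooth in $m$.

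Write $f=z+mf_1+O(m^2)$. Since $g=(1+2mU)g_E+O(m^2)$ and $V=1-mU+O(m^2)$, we find $\kappa=m\kappa_1+O(m^2)$, where
\[
\kappa_1=\pl^2f_1+K[U],\qquad K[U]=U_z\,g_E-2(dU\otimes dz+dz\otimes dU).
\]
Let $Z_1,\theta_1$ be obtained from $\kappa_1$ by \eqref{Z} in the Euclidean metric. By \eqref{bordered} and \eqref{Q},
\[
\lambda=\int_SZ(\na\tau)=Q(\tau)+\int_S(1-V^2)Z(\na\tau).
\]
Therefore $\lambda=m^2\lambda_2+O(m^3)$, with
\begin{equation}\label{lambda2}
\lambda_2=\int_B|\kappa_1|^2+\int_Sh\theta_1^2+2\int_SU\,Z_1(\na z).
\end{equation}
In particular, \eqref{bordered} at first order in $m$ gives $\dv Z_1=0$.

\smallskip
\emph{Step 2: expansion in $1/R$.}
Let $W$ be any even harmonic function on $B$. We claim that there is a unique tensor $\kappa[W]=K[W]+\pl^2F$, with $F$ even, that is trace-free and whose one-form $Z[W]$ is divergence-free.

Indeed, $\dv K[W]=d\tr K[W]=-dW_z$. If we solve $\Delta F=W_z$, the tensor $K[W]+\pl^2F$ is trace-free and divergence-free. By \eqref{pairing} with $X=\pl_z$, the divergence of its one-form is orthogonal to the kernel of $L$. It can therefore be removed by adding a harmonic function to $F$. Uniqueness follows from \eqref{Q}. The map $W\mapsto\kappa[W]$ is linear, it is bounded by Schauder estimates, and $\kappa_1=\kappa[U]$.

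On $B$ we have
\[
U=\frac1R-\frac z{R^2}+\frac{U_2}{R^3}-\frac{U_3}{R^4}+O(R^{-5}),\qquad U_2=z^2-\frac{\rho^2}2,\quad U_3=z^3-\frac32z\rho^2 .
\]
The tensors $K[1]$, $K[z]$ and $K[U_2]=\pl^2(z\rho^2-z^3)$ are Hessians, so $\kappa[1]=\kappa[z]=\kappa[U_2]=0$. The last of these identities is the boost invariance of the curvature. Hence
\[
\kappa_1=-R^{-4}\kappa[U_3]+O(R^{-5}),
\]
and the two nonnegative terms in \eqref{lambda2} are $O(R^{-8})$. Because $\dv Z_1=0$, the part of $U$ that depends only on $z$ contributes nothing to the third term. We obtain
\begin{equation}\label{c}
\lambda_2=R^{-7}c(S)+O(R^{-8}),\qquad c(S)=\int_S\langle Z[U_3],\gamma\rangle,\qquad\gamma=\rho^2dz .
\end{equation}
A direct computation gives
\[
K[U_3]=\pl^2\Big(-\frac34z^4+\frac32z^2\rho^2-\frac3{32}\rho^4\Big)+\frac38K^*,
\]
where
\[
K^*=4\rho^2dz^2-3\rho^2(dx^2+dy^2)+2(x\,dx+y\,dy)^2 .
\]
The tensor $K^*$ is trace-free. We write $\kappa[U_3]=\frac38\kappa^*$ and $Z[U_3]=\frac38Z^*$, where $\kappa^*=K^*+\pl^2F$ with $F$ harmonic.

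\smallskip
\emph{Step 3: the unit sphere.}
Let $e_1,e_2$ be the unit vectors in the directions of the polar angle $\vartheta$ and the azimuth $\phi$. In the cylindrical frame $(e_\rho,e_\phi,e_z)$ we have $K^*=\rho^2\operatorname{diag}(-1,-3,4)$. On the unit sphere this gives
\[
K^*(\nu,\nu)=\rho^2(4-5\rho^2),\qquad K^*(\nu,e_1)=-5\rho^3z,\qquad K^*_{11}-K^*_{22}=\rho^2(2+5\rho^2).
\]
The one-form \eqref{Z} of $K^*$ is thus $d(2\rho^2-\frac{15}4\rho^4)$, while that of $\pl^2F$ is $-d(\frac12\Delta_\sigma F+F)$. They cancel when $F=\frac23\rho^2+\frac5{12}\rho^4$ on the sphere. For this $F$, $(\pl^2F)_{11}-(\pl^2F)_{22}=\rho^2(2-5\rho^2)$. So on the unit sphere
\begin{equation}\label{round}
Z^*=0,\qquad\kappa^*_{11}-\kappa^*_{22}=4\rho^2 .
\end{equation}

\smallskip
\emph{Step 4: perturbation of the sphere.}
Let $S$ be the radial graph of $1+\varepsilon\zeta$, and put $\psi=\pl_\phi\zeta$. In spherical coordinates $d\gamma=2r^2\sin\vartheta\,d\vartheta\wedge dr$, so
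\begin{equation}\label{dgamma}
*d\gamma=2\varepsilon\psi+O(\varepsilon^2).
\end{equation}
If $A$ is the shape operator of $S$ and $e_1,e_2$ is an orthonormal frame close to the one above, then
\[
*dZ^*=\sum_j\nu_j\,d\big(\kappa^*(\pl_j,\cdot)\big)(e_1,e_2)+\kappa^*(Ae_1,e_2)-\kappa^*(Ae_2,e_1).
\]
Hessians do not contribute to the sum. We have $d(K^*(\pl_z,\cdot))=8\rho\,d\rho\wedge dz$ and $d(K^*(\pl_x,\cdot))=-8\rho\,d\rho\wedge dx$, and likewise for $y$. As $\sum_j\nu_jdx^j=0$ on $S$, the sum equals $8\nu_z*d\gamma=16\varepsilon z\psi+O(\varepsilon^2)$.

The other two terms add up to $-A_{12}(\kappa^*_{11}-\kappa^*_{22})+O(\varepsilon^2)$, and
\[
A_{12}=-\varepsilon\,\pl_\vartheta(\psi/\sin\vartheta)+O(\varepsilon^2).
\]
By \eqref{round}, they contribute $4\varepsilon(\sin\vartheta\,\pl_\vartheta\psi-z\psi)+O(\varepsilon^2)$. Altogether,
\begin{equation}\label{dZ}
*dZ^*=\varepsilon\big(12z\psi-4\langle\na z,\na\psi\rangle\big)+O(\varepsilon^2).
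\end{equation}
Since $Z^*$ is divergence-free on a sphere, $\int\langle Z^*,\gamma\rangle=\int(*dZ^*)(-\Delta_\sigma)^{-1}(*d\gamma)$. By \eqref{dgamma} and \eqref{dZ},
\[
c(S)=\frac34\varepsilon^2J(\zeta)+O(\varepsilon^3),\qquad J(\zeta)=\int_{S^2}\big(12z\psi-4\langle\na z,\na\psi\rangle\big)(-\Delta)^{-1}\psi .
\]

Take $\zeta=(x^2-y^2)(1+bz)$. Then $\psi=\psi_2+\psi_3$, where $\psi_2=-4xy$ and $\psi_3=-4bxyz$ are spherical harmonics with eigenvalues $\mu_2=6$ and $\mu_3=12$. Computing $\Delta(z\psi_i)$ shows that
\[
2\int\langle\na z,\na\psi_i\rangle\psi_j=(2+\mu_i-\mu_j)\int z\psi_i\psi_j .
\]
The terms with $i=j$ vanish by parity, and so
\[
J(\zeta)=\sum_{i\ne j}\frac{8-2\mu_i+2\mu_j}{\mu_j}\int z\psi_i\psi_j=\Big(\frac53-\frac23\Big)16b\int_{S^2}x^2y^2z^2=\frac{64\pi}{105}\,b .
\]

The form $J$ is continuous on $H^2(S^2)$, and $\zeta$ vanishes to second order at the poles. We can therefore cut $\zeta$ off near both poles without changing the sign of $J$ at $b=\pm1$. Let $S_b$ be the resulting surfaces. Choose first $\varepsilon$ small, then $R$ large, and then $m$ small. The lemma follows from \eqref{c}.
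\end{proof}

\begin{theorem}\label{thm_convex}
In the Schwarzschild spacetime of any mass $m>0$, a static slice contains strictly convex, almost round spheres that are not infinitesimally rigid as time-flat surfaces. Moreover, there are time-flat untrapped boundaries that are graphs over strictly convex spheres and lie in no static slice.
\end{theorem}
\begin{proof}
For small $m$, the spheres $S_b$ are strictly convex in the metric $g$. By continuity, $\lambda(S_b)=0$ for some $b$, and then \eqref{bordered} gives a nonconstant $\tau$ with $L\tau=0$. The deformation $\tau\pl_t$ is not the sum of a Killing field and a deformation within the slice, because every Killing field has constant $t$-component. The second assertion is Lemma \ref{lem_bif}.
\end{proof}

\section{Non-static time-flat spheres around the Schwarzschild horizon}
Fix $R$ and $S_b$ as in Lemma \ref{lem_lobe}. Let $B_b$ be the body bounded by $S_b$, and let $q=(0,0,-1)$. We join $q$ to the north pole of the Euclidean unit sphere about $p$ by a rotationally symmetric neck.

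Near the north pole of a unit sphere, describe a surface of revolution by the function $\Phi(\rho)=\rho\nu_\rho$. Its Euclidean mean curvature is $\Phi'/\rho$, and the sphere itself has $\Phi=\rho^2$. For small $\delta>0$, choose a smooth $\Phi$ with
\[
\Phi=\rho^2\ \text{ for }\rho\ge\delta,\qquad\rho\le\Phi'\le2\rho,\qquad\Phi'=\rho\ \text{ for }\rho\le\delta/2 .
\]
Then $\Phi\ge\rho^2$, so the new surface stays outside the open ball. It becomes vertical at the root $\rho_0\in[\delta^2/8,\delta^2]$ of $\Phi(\rho)=\rho$, after rising by $O(\delta^2|\log\delta|)$. Make the same construction at $q$, connect the two ends by the cylinder $\rho=\rho_0$, and mollify the profile at the two $C^{1,1}$ junctions.

The result is an even embedded sphere $\Sigma=\Sigma_{b,\delta}$ with Euclidean mean curvature at least $1/2$. For small $m$, independently of $\delta$, it satisfies $h\ge1/4$ and $V\ge1/2$, and it encloses the horizon $|\cdot-p|=m/2$. The region $\Omega$ between $\Sigma$ and the horizon contains $B_b$. Let $\mathcal A\subset\Sigma\cap S_b$ be the annulus $2\delta\le\rho\le3\delta$ around $q$.

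\begin{lem}\label{lem_neck}
There is a constant $C$ such that the following holds for all small $m$ and $\delta$ and all $b$. Suppose that $\tau$ is an even function on $\Sigma_{b,\delta}$ and
\[
L\tau\,dA=\lambda\varpi+\mu,\qquad\int\tau\varpi=0,
\]
where $\mu$ is a 2-form supported in $\mathcal A$ with $\int\mu=0$. Then
\[
|\lambda|+Q(\tau)^{1/2}\le C\delta^{1/2}\int|\mu| .
\]
\end{lem}
\begin{proof}
All constants in this proof are independent of $m,\delta,b$. Write $Q=Q(\tau)$. The idea is to replace the one-form $V^2d\tau$ in \eqref{Q} by an exact one. The axially symmetric part of $\tau$ causes no error in this replacement, and the remaining part can be controlled uniformly in the neck.

Fix $-1<z_2<z_1<0$ such that $S_b$ is round below the level $z_1$. The region
\[
\Omega_*=\Omega\cap\{-R+\tfrac12<z<z_1\}
\]
is rotationally symmetric. On $\Omega_*\cup B_b$, the metric $g$ is uniformly equivalent to $g_E$, and
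\begin{equation}\label{kappaf}
V=1+O(m),\qquad|\kappa(f)-V\pl^2f|\le Cm|\pl f| .
\end{equation}

\smallskip
\emph{Step 1: estimates for $f$.}
Add a constant to $f$ so that $\int_{B_b}f=0$. The only even affine function that satisfies this and $\int f\varpi=0$ is zero. Hence $\|f\|_{H^2(B_b)}\le C\|\pl^2f\|_{L^2(B_b)}$. For small $m$, \eqref{kappaf} and Morrey's inequality now give
\begin{equation}\label{lobe}
\|f\|_{H^2(B_b)}+\|f\|_{C^{1/2}(B_b)}\le CQ^{1/2}.
\end{equation}

On $\Omega_*$, let $\bar f$ be the average of $f$ under rotations about the axis, and put $f'=f-\bar f$. Since $f$ is even, $f'$ contains only Fourier modes $e^{ij\phi}$ with $|j|\ge2$. So $f'$ and the Cartesian components of $\pl f'$ have mean zero on every orbit. Wirtinger's inequality gives, in $L^2(\Omega_*)$,
\[
\|f'/\rho\|\le\|\pl f'\|,\qquad\|\pl f'/\rho\|\le\|\pl^2f'\| .
\]
Also $\|\kappa(f')\|\le C\|\kappa(f)\|$, because $\kappa$ commutes with rotations. As $\rho\le1$ on $\Omega_*$, \eqref{kappaf} yields
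\begin{equation}\label{neck}
\|f'/\rho\|+\|\pl f'/\rho\|+\|\pl^2f'\|\le CQ^{1/2}.
\end{equation}

Let $E=e_\rho+\eta(z)e_z$, where $\eta$ is a fixed smooth function equal to $1$ for $z\le-R+2$ and to $-1$ for $z\ge-2$. On $\Sigma\cap\Omega_*$ we have $\langle E,\nu\rangle=\nu_\rho+|\nu_z|\ge1$ in the Euclidean metric, and $|\dv E|\le C/\rho$ on $\Omega_*$. If $v$ is supported in $-R+\frac12<z<z_1$, integration of $\dv(v^2E)$ gives
\begin{equation}\label{trace}
\int_\Sigma v^2\le C\int_{\Omega_*}\Big(\frac{v^2}{\rho^2}+|\pl v|^2\Big).
\end{equation}

\smallskip
\emph{Step 2: the test function.}
Let $\chi(z)$ be a cutoff supported in $(-R+\frac12,z_1)$ and equal to $1$ near $[-R+\frac34,z_2]$. Define
\[
w=\chi f'\ \text{ for }z\le z_2,\qquad w=\chi f'+(1-\chi)f\ \text{ for }z\ge z_2 .
\]
By \eqref{lobe}, \eqref{neck}, \eqref{trace} and the trace theorem on $B_b$,
\begin{equation}\label{w}
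\int_\Omega(w^2+|\pl w|^2)+\int_\Sigma(w^2+|\pl w|^2)\le CQ .
\end{equation}

On the part of $\Sigma$ where $z\le-R+\frac34$, the function $V$ is constant. On the rest of $\Sigma$ we have $\tau-w=\chi\bar f$, which is axially symmetric and vanishes for $z\ge z_1$. Hence $V^2d(\tau-w)$ is closed on $\Sigma$. It equals $dG_0$ for a function $G_0$ that vanishes for $z\ge z_1$. Put $G=V^2w+G_0$, so that
\[
dG=V^2d\tau+w\,d(V^2).
\]
The vector field $X=w\na(V^2)$ satisfies $|\na X|\le Cm(|w|+|\pl w|)$. By \eqref{pairing}, \eqref{Q}, \eqref{w} and $h\ge1/4$,
\begin{equation}\label{lower}
\lambda\int G\varpi+\int G\mu=\int_\Sigma Z(\na G)\ge Q-CmQ .
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Let $G_1$ be a fixed function on $\R^3$, supported near the north pole of $S_b$, with $\int G_1\varpi=1$. Then $\lambda=\int Z(\na G_1)$, and \eqref{pairing} gives $|\lambda|\le CQ^{1/2}$.

On the support of $\varpi$ we have $G=V^2\tau$. Thus
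\[
\Big|\int G\varpi\Big|=\Big|\int(V^2-1)\tau\varpi\Big|\le CmQ^{1/2}.
\]
On $\mathcal A$ we have $G=V^2f-\int\bar f\,d(V^2)$ up to a constant, where the integral is taken along meridians. By \eqref{lobe}, the oscillation of $G$ on $\mathcal A$ is at most $C\delta^{1/2}Q^{1/2}$. Since $\int\mu=0$, \eqref{lower} becomes
\[
Q\le CmQ+C\delta^{1/2}Q^{1/2}\int|\mu| .
\]
For small $m$ the first term on the right is absorbed, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm_horizon}
In the Schwarzschild spacetime of any mass $m>0$, there is a smooth time-flat sphere that is an untrapped boundary, encloses the horizon, and lies in no static slice.
\end{theorem}
\begin{proof}
Fix $m>0$ so small that Lemmas \ref{lem_lobe} and \ref{lem_neck} apply. Lemma \ref{lem_neck} with $\mu=0$ shows that a solution of the homogeneous problem on $\Sigma_{b,\delta}$ has $\lambda=0$ and $\kappa=0$. Then $V^2\na f$ is a Killing field of $g$ that vanishes on the horizon. A Killing field that vanishes on a hypersurface is zero, so $\tau$ is constant. Hence $\Sigma_{b,\delta}$ is regular.

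Let $\tau_S$ solve \eqref{bordered} on $S_b$, normalized by $\tau_S(q)=0$. It is smooth and even, so $\tau_S=O(\rho^2)$ near $q$. Multiply it by a cutoff that passes from $0$ to $1$ across $\mathcal A$, and extend the product by zero over the neck and the other sphere. The resulting function $\tau^\delta$ on $\Sigma_{b,\delta}$ satisfies
\[
L\tau^\delta\,dA=\lambda(S_b)\varpi+\mu,\qquad\int\tau^\delta\varpi=1,
\]
where $\mu$ is supported in $\mathcal A$ and $\int\mu=0$. On $\mathcal A$, the derivatives of $\tau^\delta$ up to order four are $O(\delta^{-2})$, and the area of $\mathcal A$ is $O(\delta^2)$. So $\int|\mu|$ is bounded independently of $\delta$.

Apply Lemma \ref{lem_neck} to the difference between $\tau^\delta$ and the solution of \eqref{bordered} on $\Sigma_{b,\delta}$. It gives
\[
|\lambda(\Sigma_{b,\delta})-\lambda(S_b)|\le C\delta^{1/2}.
\]
For small $\delta$ we conclude that $\lambda(\Sigma_{-1,\delta})<0<\lambda(\Sigma_{1,\delta})$, and Lemma \ref{lem_bif} applies.
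\end{proof}

\section{Global rigidity in static spacetimes}
We use the solution of the Dirichlet problem for maximal hypersurfaces due to Bartnik \cite[\S4]{Bartnik}; see also \cite{Gerhardt,Bartnik2}. \emph{Let $\Omega$ be a compact acausal spacelike hypersurface with smooth boundary and relatively compact domain of dependence. Then $\pl\Omega$ spans a maximal hypersurface, smooth and spacelike up to the boundary, whose interior lies in that domain of dependence.} We may therefore assume $\tr k=0$ in Definition \ref{def_boundary}.

\begin{lem}\label{lem_identity}
Let $\Sigma$ be an untrapped boundary and let $\Omega$ be maximal. Let $\xi$ be a vector field that vanishes on $\Sigma_0$ and satisfies $\tr_\Sigma\mathcal L_\xi\bar g=0$ on $\Sigma$. Write $\xi=NT+\beta$ with $\beta$ tangent to $\Omega$, and put $\beta_\nu=\langle\beta,\nu\rangle$. Then
\begin{equation}\label{identity}
\begin{split}
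\int_\Sigma\alpha_H(\xi^\top)={}&\int_\Omega\Big(N|k|^2-\overline{\Ric}(T,\beta)-\tfrac12\langle k,\mathcal L_\xi\bar g\rangle\Big)\\
&+\int_\Sigma|H|\Big(N\theta\sinh\theta+\beta_\nu(\theta\cosh\theta-\sinh\theta)\Big).
\end{split}
\end{equation}
If $\xi$ is future timelike on $\Sigma$, the boundary integrand on the right is nonnegative.
\end{lem}
\begin{proof}
On $\Omega$ we have $\operatorname{sym}\na\beta=-Nk+\frac12\mathcal L_\xi\bar g$. By \eqref{codazzi},
\[
\int_\Sigma k(\nu,\beta)=\int_\Omega\Big(\overline{\Ric}(T,\beta)-N|k|^2+\tfrac12\langle k,\mathcal L_\xi\bar g\rangle\Big).
\]
On $\Sigma$, \eqref{gauge} and $\tr k=0$ give
\[
k(\nu,\beta)=d\theta(\xi^\top)-\alpha_H(\xi^\top)-\beta_\nu|H|\sinh\theta .
\]
The hypothesis on $\tr_\Sigma\mathcal L_\xi\bar g$ says that
\[
-\dv_\sigma\xi^\top=|H|(\beta_\nu\cosh\theta+N\sinh\theta).
\]
Integrating $d\theta(\xi^\top)$ by parts proves \eqref{identity}. The last assertion follows from $N>|\beta_\nu|$ and $|\theta\cosh\theta-\sinh\theta|\le\theta\sinh\theta$.
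\end{proof}

By a static spacetime we mean one with metric $-V^2dt^2+g$, where $V>0$ and $g$ do not depend on $t$. It may have a bifurcate horizon attached, and $\pl_t$ vanishes on the bifurcation surface.

\begin{theorem}\label{thm_static}
Let $\Sigma$ be an untrapped boundary in a static spacetime of dimension $n+1\ge4$ that satisfies the null convergence condition. If $\dv_\sigma(V^2\alpha_H)=0$, then $\Sigma$ lies in a totally geodesic spacelike hypersurface. In the Schwarzschild spacetime with $m>0$, it lies in a static slice.
\end{theorem}
\begin{proof}
Take $\xi=\pl_t$ in Lemma \ref{lem_identity}. Then $\xi^\top=-V^2\na(t|_\Sigma)$, so the left side of \eqref{identity} vanishes.

Write $T=W(e_0+v)$, where $e_0=\xi/V$, $v\perp e_0$ and $W=(1-|v|^2)^{-1/2}$. Then $N=VW$ and $\overline{\Ric}(e_0,v)=0$. Therefore
\[
\overline{\Ric}(T,\beta)=\overline{\Ric}(T,\xi)-N\overline{\Ric}(T,T)=-VW^3\,\overline{\Ric}\big(|v|e_0+v,\,|v|e_0+v\big)\le0 .
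\]
Every term on the right side of \eqref{identity} is thus nonnegative, and $k=0$.

Now consider the Schwarzschild spacetime with $m>0$, and let $r$ be the area radius. Split $T=T_1+T_2$ into its components in the $(t,r)$-plane and tangent to the spheres of symmetry. Let $X\ne0$ be a vector in the $(t,r)$-plane orthogonal to $T_1$. The bivectors $T_1\wedge X$ and $T_2\wedge X$ lie in eigenspaces of the curvature operator with different eigenvalues. Since $k=0$, the Codazzi equation says that the curvature operator preserves $T\wedge T^\perp$. Applying this to $T\wedge X$ gives $T_1\wedge T_2\wedge X=0$, so $T_2=0$.

Thus $\Omega$ is tangent to the spheres of symmetry. In their directions $k$ equals $T(r)/r$ times the metric. Hence $T(r)=0$, and $T$ is parallel to $\pl_t$.
\end{proof}

\begin{remark}
The proof shows that $\int_\Sigma V^2\alpha_H(\na t)<0$ for every untrapped boundary in the Schwarzschild spacetime that is not static. This applies to the spheres of Theorems \ref{thm_convex} and \ref{thm_horizon}, although they satisfy $\int_\Sigma\alpha_H(\na t)=0$.
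\end{remark}

\section{Global rigidity for axially symmetric time-flat spheres in the Kerr spacetime}
In Boyer--Lindquist coordinates, the exterior of the Kerr spacetime has the metric
\[
\bar g=-V^2dt^2+\ell\,(d\phi-\omega\,dt)^2+g_2,
\]
where $g_2$ is a metric in the two remaining coordinates, and all coefficients depend only on those two. Let $\eta=\pl_\phi$ and $\xi=\pl_t+\omega\eta$. The field $\xi$ is timelike in the exterior, orthogonal to $\eta$, and dual to $-V^2dt$. For $|a|<m$ it extends smoothly to the bifurcation sphere and vanishes there. It is not a Killing field, but satisfies
\[
\mathcal L_\xi\bar g=d\omega\otimes\eta^\flat+\eta^\flat\otimes d\omega .
\]

\begin{theorem}\label{thm_kerr}
In a Kerr spacetime with $|a|<m$, an axially symmetric time-flat sphere that is an untrapped boundary and encloses the horizon lies in a Boyer--Lindquist slice.
\end{theorem}
\begin{proof}
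Let $\Omega$ be maximal. The function $\langle\eta,T\rangle$ satisfies the Jacobi equation $(\Delta-|k|^2)\langle\eta,T\rangle=0$ and vanishes on $\pl\Omega$. So it vanishes identically, and $\Omega$ is axially symmetric.

Each orbit on $\Sigma$ bounds a disc, so the flux of the divergence-free form $\alpha_H$ across it is zero. By symmetry, $\alpha_H$ vanishes on vectors orthogonal to $\eta$. In particular $\alpha_H(\xi^\top)=0$. Also $\tr_\Sigma\mathcal L_\xi\bar g=2d\omega(\eta)=0$. Lemma \ref{lem_identity} therefore gives
\begin{equation}\label{kerr}
\int_\Omega\big(N|k|^2-k(\eta,\na\omega)\big)\le0 .
\end{equation}

Put $v=\beta/N$, so that $V^2=N^2(1-|v|^2)$. For $X$ tangent to $\Omega$ and orthogonal to $\eta$,
\[
k(\eta,X)=-\tfrac12d\eta^\flat(X,T)=\tfrac\ell2\,(d\omega\wedge dt)(X,T).
\]
We have $dt(T)=N/V^2$ and $dt(X)=-\langle\beta,X\rangle/V^2$. From $d\omega(\xi)=0$ we get $d\omega(T)=-\langle\na\omega,v\rangle$. Hence
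\[
k(\eta,X)=\langle P,X\rangle,\qquad P=\frac{\ell N}{2V^2}\big(\na\omega-\langle\na\omega,v\rangle v\big).
\]
Away from the axis, let $k_0$ be the part of $k$ that is block diagonal with respect to $\R\eta\oplus\eta^\perp$. Then $|k|^2=|k_0|^2+2|P|^2/\ell$, and expanding gives
\[
N|k|^2-k(\eta,\na\omega)=N|k_0|^2+\frac{\ell N^3}{2V^4}\Big(|\na\omega|^2|v|^2-\langle\na\omega,v\rangle^2\Big).
\]
Both terms are nonnegative, so \eqref{kerr} forces $k_0=0$.

It follows that $\operatorname{sym}\na\beta=-Nk+\frac12\mathcal L_\xi\bar g$ vanishes on $\eta^\perp$. The field $\beta$ is invariant and orthogonal to $\eta$, so it descends to a Killing field on the two-dimensional orbit space of $\Omega$ with the axis removed. This Killing field vanishes along the boundary arc that comes from $\Sigma_0$, and is therefore zero. Thus $\xi$ is normal to $\Omega$, and $t$ is constant on $\Sigma$.
\end{proof}

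\begin{remark}
Axial symmetry cannot be omitted. The Kerr metric is invariant under the rotation by $\pi$, and near $\Sigma_{b,\delta}$ it depends smoothly on $a$. For fixed $s\ne0$, the sign change of $\Lambda$ in the proof of Lemma \ref{lem_bif} therefore persists for small $|a|/m$. This gives time-flat untrapped boundaries that enclose a slowly rotating horizon and lie in no Boyer--Lindquist slice.
\end{remark}

\end{document}
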